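\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\oD}{\overline{\Delta}}

\begin{document}

\title[Non-negative indicators of quantum doubles]{Non-negative Frobenius-Schur
indicators for Quantum Doubles of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov, Mason and Montgomery asked whether all higher Frobenius-Schur indicators of the
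Drinfel'd double $D(S_N)$ are non-negative. For every $n$ and $N$, we prove this for the
$n^{th}$ indicator of every simple module attached to a permutation whose repeated cycle
lengths are prime to $6n$. The proof works for a class of Seifert fibre spaces. In
particular it extends Scharf's theorem on roots of permutations to all closed Seifert
manifolds with oriented base and fibres and Euler number zero. We also reduce the general
question, within this class, to permutations whose cycles all have the same length.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A simple complex module for the Drinfel'd double $D(G)$ is given
by an element $u\in G$ and an irreducible character $\eta$ of its centralizer $C=C(u)$. Write
$\chi_\eta$ for its character. By \cite{KSZ} (see \cite[Section 2]{IMM}), its $n^{th}$
Frobenius-Schur indicator is
\[
\nu_n(\chi_\eta)=|C|^{-1}\sum_{g\in C}|G_n(u,g)|\,\eta(g),
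\]
where $G_n(u,g)=\{a\in G\mid a^n=(au^{-1})^n=g\}$.

Iovanov, Mason and Montgomery \cite{IMM} proved that these numbers are integers for $G=S_N$
(see also \cite{E}), and they ended their paper by asking whether they are non-negative. For
$u=1$ this is Scharf's theorem \cite{Scf} that the number of $n^{th}$ roots of a permutation
is a character of $S_N$. For $n=2$ it was proved in \cite{KMM}. It was verified by computer
for $N\le 10$ by Courter \cite{C} and for $N\le18$ by Schauenburg \cite{Sch}. Our main result
puts no restriction on $n$, $N$ or $\eta$.

\begin{theorem}\label{main}
Let $n\ge1$ and $u\in S_N$. Suppose that every cycle length which occurs more than once in $u$
is prime to $6n$. Then $\nu_n(\chi_\eta)\ge0$ for all irreducible characters $\eta$ of $C(u)$.
In particular, this holds whenever the order of $u$ is prime to $6n$.
\end{theorem}

The set $G_n(u,g)$ consists of actions of the group $\langle a,b\mid a^n=b^n\rangle$. Our
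proof passes to its subgroups of finite index, so we work with the larger class of
\emph{Seifert groups} $\Delta$ defined in Section \ref{s2}. Such a group has a central element
$z$, some boundary elements, and an invariant $e(\Delta)$ which generalizes $n$. If there is a
single boundary element $w$, we put
\[
\zeta^\Delta_u(g)=|\{\rho:\Delta\to S_N\mid \rho(w)=u,\ \rho(z)=g\}|\qquad(g\in C(u)).
\]
We allow the zero function as a character.

\begin{theorem}\label{general}
If every repeated cycle length of $u$ is prime to $6e(\Delta)$, then $\zeta_u^\Delta$ is a
character of $C(u)$.
\end{theorem}

For $u=1$ this concerns a closed Seifert manifold with oriented base and fibres and Euler
number zero. It says that the number of homomorphisms from the fundamental group to $S_N$ which
send the fibre to $g$ is a character of $S_N$. Scharf's theorem is the case of the Seifert
fibrations of $S^2\times S^1$.

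We do not settle the question of \cite{IMM} for all $u$. The next result confines what is left
to one kind of permutation.

\begin{theorem}\label{reduction}
Fix $n$. Suppose that $\zeta_u^\Delta$ is a character whenever $e(\Delta)$ divides $n$ and all
cycles of $u$ have the same length. Then the same holds for every $u$. In particular, all
$n^{th}$ indicators of $D(S_N)$ are then non-negative.
\end{theorem}

Several ingredients are borrowed. Writing a root enumerator as a plethystic exponential is the
idea behind the proofs of Scharf's theorem in \cite{Scf,T}. Counting symmetric coverings
through their cyclic quotients is the method of Mednykh \cite{M}. The quotient used in Sections
\ref{s3} and \ref{s7} is the minimal automaton of Myhill and Nerode. In Scharf's case the
connected part of the enumerator is a sum of Lie characters. We have no such formula, and prove
positivity by comparing the cyclic coverings of a surface with one another.

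Section \ref{s2} introduces Seifert groups. Section \ref{s3} reduces Theorem \ref{general} to
an inequality for connected coverings. We prove this inequality for linear characters in
Section \ref{s4} and, after the estimates of Section \ref{s5}, for nonlinear characters in
Section \ref{s6}. Section \ref{s7} contains the proof of Theorem \ref{reduction}.

\section{Seifert groups and the sets $G_n(u,g)$}\label{s2}

By a \emph{Seifert group} we mean a group $\Delta$ presented by generators $z$,
$\sigma_1,\dots,\sigma_b$, $w_1,\dots,w_s$ ($s\ge1$),
$\alpha_1,\beta_1,\dots,\alpha_\gamma,\beta_\gamma$ and relations
\[
z\text{ central},\qquad \sigma_i^{m_i}=z^{\eps_i},\qquad
\prod\sigma_i\prod w_j\prod[\alpha_l,\beta_l]=z^c,
\]
where $m_i\geq 1$, $\gcd(\eps_i,m_i)=1$ and $\sum\eps_i/m_i=c$. Put
$e=e(\Delta)=\operatorname{lcm}(m_i)$. The last condition says that there is a homomorphism
$\tau:\Delta\to\QQ$ with $\tau(z)=1$ and all $\tau(w_j)=0$. We normalize it by
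$\tau(\alpha_l)=\tau(\beta_l)=0$, so that its image is $e^{-1}\ZZ$.

Take $\sigma_1^n=z^{-1}$, $\sigma_2^n=z$ and $\sigma_1\sigma_2w=1$. Then $e=n$, and
$\rho\mapsto\rho(\sigma_1)^{-1}$ shows that $\zeta_u^\Delta(g)=|G_n(u,g)|$. So Theorem
\ref{main} is a special case of Theorem \ref{general}.

The group $\oD=\Delta/\langle z\rangle$ is the orbifold fundamental group of a closed oriented
surface $\Sigma$ of genus $\gamma$, with $s$ points removed and with cone points of orders
$m_i$. (See \cite[Section 2]{Sc} for orbifolds.) A \emph{covering} is a finite transitive
$\oD$-set $M$. We also write $M$ for the corresponding closed surface, branched over $\Sigma$.
The group $\Aut M$ acts freely on the set $M$, and with cyclic stabilizers on the surface.

The cycles of the $\sigma_i$ on $M$ are its \emph{vertices}, and the cycles of the $w_j$ are
its \emph{faces}. We regard both as points of the surface. A vertex $v$ which is an $l$-cycle
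of $\sigma_i$ has \emph{order} $m_v=m_i/l$. Let $e(M)$ be the least common multiple of these
orders. It divides $e$.

The stabilizer $\Delta_M\le\Delta$ of an element of $M$ is again a Seifert group, with surface
$M$ and $e(\Delta_M)=e(M)$. Indeed, covering theory gives a presentation of the required shape,
with a conjugate of $\sigma_i^l$ for each vertex and a conjugate of a power of $w_j$ for each
face. Restricting $\tau$ gives the condition on the sum. This condition has an immediate
consequence.

\begin{lemma}\label{balance}
Let $p$ be a prime dividing $e(M)$. The number of vertices whose order is divisible by the
$p$-part of $e(M)$ is at least $2$, and it is even if $p=2$. \qed
\end{lemma}

For such a prime let $E_p(M)$ be the space of homomorphisms $\Delta_M\to\FF_p$ which vanish on
$z$ and on the face generators. If $V$ is the set of vertices of order divisible by $p$, then
$E_p(M)=H^1(M\setminus V;\FF_p)$. Its dimension is
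\begin{equation}\label{delta}
\delta_p(M)=2\,\mathrm{genus}(M)+|V|-1\ge1.
\end{equation}
If $Q\le\Aut M$ has order prime to $p$, then by transfer
\begin{equation}\label{transfer}
E_p(M)^Q=E_p(M/Q)\ne0.
\end{equation}

Now let $K=\ker\tau$, and write $\Delta=K\rtimes\langle\theta\rangle$ with $\tau(\theta)=1/e$.
Let $Y$ be a finite $K$-set which extends to a $\Delta$-set, and put $W=\Aut_KY$. Fix one
extension, in which $\theta$ and $z$ act as $\theta_0$ and $g_0$. For $x\in W$ put
$x_j=\theta_0^{-j}x\theta_0^j$. The next lemma is a form of the description of indicators as
traces of rotations in \cite{KSZ}.

\begin{lemma}\label{average}
For a character $\eta$ of $W$, the average of $\eta(z)$ over all extensions of $Y$ is an
algebraic integer. If $\eta$ is linear of order prime to $e$, the average is $1$ when the
character $\tilde\eta(x)=\prod_{j=0}^{e-1}\eta(x_j)$ is trivial, and is $0$ otherwise.
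\end{lemma}

\begin{proof}
The extensions are $\theta\mapsto\theta_0x$ with $x\in W$. As $z\in\theta^eK$, the element $z$
then acts as $g_0x_{e-1}\cdots x_0$. Let $U$ afford $\eta$, and let $x$ act on $U^{\otimes e}$
as $x_0\otimes\dots\otimes x_{e-1}$. The operator
\[
v_0\otimes\dots\otimes v_{e-1}\mapsto g_0v_{e-1}\otimes v_0\otimes\dots\otimes v_{e-2}
\]
has finite order and normalizes this action. The average is its trace on the invariants.

If $\eta$ is linear, the average is $\eta(g_0)$ when $\tilde\eta=1$, and $0$ otherwise. In the
first case $\eta(g_0)^e=\tilde\eta(g_0)=1$, because $g_0$ commutes with $\theta_0$.
\end{proof}

Group the actions counted by $\zeta^\Delta_u$ according to their restrictions to $K$. The lemma
then shows that every $\langle\zeta_u^\Delta,\eta\rangle$ is an algebraic integer.

\section{Connected coverings}\label{s3}

Let $M$ be a covering. A subgroup $P\le\Aut M$ of prime order $p$ is \emph{bad} if $p$ divides
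$e(M/P)$, that is, if $p\mid e(M)$ or $P$ fixes a vertex. The prime $p$ is \emph{bad for}
$y\in\Aut M$ if $\langle y\rangle$ contains a bad subgroup $P$ of order $p$. Equivalently, $p$
divides both the order $o(y)$ and $e(M/\langle y\rangle)$. In that case put
\[
\varphi_p(y)=\begin{cases}
-\bigl(p^{\delta_p(M/\langle y\rangle)}-1\bigr)^{-1}&\text{if $p^2\nmid o(y)$ and $P$ fixes no face},\\
0&\text{otherwise}.\end{cases}
\]
Let $\varphi(y)$ be the product of the $\varphi_p(y)$ over the bad primes for $y$. Thus
$|\varphi(y)|\le1$, the value depends only on $\langle y\rangle$, and it is $1$ if there is no
bad prime.

We compare two kinds of pairs $(Y,g)$:
\begin{itemize}
\item[(I)] $Y$ is a transitive $\Delta$-set, and $g$ is the action of $z$;
\item[(II)] $Y$ is a $\oD$-set, $g$ is an automorphism, and $\oD\times\langle g\rangle$ is
transitive.
\end{itemize}
In case (II), $g$ permutes the $\oD$-orbits cyclically. If there are $j$ of them, let
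$\varphi(Y,g)$ be the value of $\varphi$ at the automorphism $g^j$ of one orbit.

\begin{lemma}\label{mass}
Let $h(Y,g)$ depend only on the isomorphism types of $Y$ as a
$\langle w_j\rangle\times\langle g\rangle$-set, $1\le j\le s$. Summing over isomorphism classes
of pairs of a given cardinality, we have
\[
\sum_{\rm (I)}\frac{h(Y,g)}{|\Aut(Y,g)|}=\sum_{\rm (II)}\frac{\varphi(Y,g)h(Y,g)}{|\Aut(Y,g)|}.
\]
\end{lemma}

\begin{proof}
In both cases all cycles of $g$ have the same length $r$, and $B=Y/\langle g\rangle$ is a
covering. Fix $r$ and $B$. Pairs with an identification $Y/\langle g\rangle\cong B$ correspond
to homomorphisms $x:\Delta_B\to\ZZ/r$, with $x(z)=1$ in case (I) and $x(z)=0$ in case (II).
Each $x$ is counted with weight $1/(r|\Aut B|)$. The function $h$ depends only on the values of
$x$ on the face generators, so fix these values too.

If $\gcd(r,e(B))=1$, then $\varphi=1$. Adding the reduction modulo $r$ of the homomorphism
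$\tau$ of $\Delta_B$ is a bijection from case (II) to case (I).

Suppose that a prime $p$ divides $r$ and $e(B)$. The relation at a vertex of order divisible by
$p$ shows that case (I) does not occur. In case (II), $\sum_x\varphi$ is a product of sums over
the primary components of $x$, and we claim that the factor at $p$ is zero. If the
$p$-component $x_p$ is nonzero on a face generator, every term is $0$. Otherwise $x_p=0$
contributes $1$, the $p^{\delta_p(B)}-1$ components of order $p$ contribute $-1$ in total, and
the others contribute $0$.
\end{proof}

Fix positive integers $t_1,\dots,t_s$ and a common multiple $d$. Let $\cC_d$ be the set of
isomorphism classes of coverings of degree $d$ on which every cycle of $w_j$ has length $t_j$.
For $M\in\cC_d$ let $\cF_j$ be the set of these cycles, and put $f_j=|\cF_j|=d/t_j$. We have
embeddings $\Aut M\to C(w_j)\cong\ZZ_{t_j}\wr S_{f_j}$.

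A linear character $\psi_j$ of $\ZZ_{t_j}$ gives one of the wreath product, by evaluation on
the product of the coordinates. Let $\chi_j$ be an irreducible character of $S_{f_j}$, and put
\[
\eta=\prod_j\psi_j\chi_j,\qquad S(M)=\sum_{y\in\Aut M}\varphi(y)\eta(y),\qquad
T_d(\eta)=\sum_{M\in\cC_d}\frac{S(M)}{|\Aut M|}.
\]
The numbers $S(M)$ are real.

\begin{proposition}\label{key}
We have $T_d(\eta)\ge0$ if some $t_j$ equals $d$, or if all $t_j$ are prime to $6e$.
\end{proposition}

The first case is easy. The group $\Aut M$ fixes a face, so it is cyclic and $\varphi$ is the
characteristic function of a Hall subgroup. Hence $S(M)\ge0$. The second case is proved in
Sections \ref{s4}--\ref{s6}.

\begin{proof}[Proof of Theorem \ref{general}]
For $g\in C(u)$ let $L_u(g)$ be the sum of $\varphi(g)$ over the transitive actions of $\oD$
which commute with $g$ and send $w$ to $u$. Split an action counted by $\zeta_u^\Delta(g)$ into
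orbits, and apply Lemma \ref{mass} to each of them. This gives
\begin{equation}\label{exp}
\zeta^\Delta_u(g)=\sum_\Pi\ \prod_X L_{u|X}(g^{j(X)}|X).
\end{equation}
Here $\Pi$ runs over the $g$-stable partitions of $\{1,\dots,N\}$ into $u$-stable blocks, $X$
runs over representatives of the $g$-orbits on $\Pi$, and $j(X)$ is the length of the orbit.

We claim that $\langle L_u,\eta\rangle\ge0$ for every irreducible $\eta$. By the character
theory of wreath products \cite[Chapter 4]{JK}, $\eta$ is induced from a character $\eta_0$ of
the stabilizer of a colouring of the cycles of $u$. Cycles of one colour have the same length,
and $\eta_0$ is a product of one character $\psi\chi$ for each colour. By Frobenius
reciprocity,
\[
\langle L_u,\eta\rangle=\sum_M\frac1{|A_M|}\sum_{y\in A_M}\varphi(y)\eta_0(y).
\]
The sum is over isomorphism classes of coverings whose faces are coloured with the same lengths
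and multiplicities as the cycles of $u$, and $A_M$ is the group of colour-preserving
automorphisms.

Give each element of $M$ the colour of its face. Write $x\sim x'$ if $ax$ and $ax'$ have the
same colour for all $a\in\Delta$. Then $O=M/{\sim}$ is a coloured covering. The projection is
the only colour-preserving $\Delta$-map $M\to O$, so $A_M$ is the group of automorphisms over
$O$. Moreover every covering of $O$, with the induced colouring, again has quotient $O$.

The terms with a given $O$ are therefore indexed by the set $\cC_d$ for the group $\Delta_O$.
Here $d=N/|O|$, and $t_j=k/l$ if the $j^{th}$ face of $O$ has length $l$ and its colour belongs
to $k$-cycles of $u$. The restriction of $\eta_0$ to $\prod\ZZ_{t_j}\wr S_{f_j}$ is a sum of
characters $\prod\psi_j\chi_j$. If some such $k$ is not prime to $6e$, then $u$ has only one
$k$-cycle, and $t_j=d$. Otherwise all $t_j$ are prime to $6e(O)$. So Proposition \ref{key}
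proves the claim.

Now use induction on $N$. The hypothesis passes to each $u|X$, so $L_{u|X}$ is the character of
a module $\mathcal L_X$ for every proper $u$-stable subset $X$. By (\ref{exp}),
$\zeta_u^\Delta-L_u$ is the character of $\bigoplus_\Pi\bigotimes_{X\in\Pi}\mathcal L_X$,
summed over the partitions into at least two $u$-stable blocks. Hence
$\langle L_u,\eta\rangle$ is an algebraic integer. It is rational, since $L_u(g)$ is rational
and depends only on $\langle g\rangle$. Thus $L_u$ is a character, and so is $\zeta_u^\Delta$.
\end{proof}

\section{Linear characters}\label{s4}

Until the end of Section \ref{s6}, all $t_j$ are prime to $6e$. Thus the stabilizer of a face
has order prime to $6e$, while that of a vertex has order dividing $e$.

\begin{lemma}\label{linear}
If every $\chi_j$ is linear, then $T_d(\eta)\ge0$.
\end{lemma}

\begin{proof}
As $t_j$ is odd, an element of $C(w_j)$ has the same sign on $\cF_j$ as on $M$. So
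$\eta=\psi\sgn^\eps$, with $\psi=\prod\psi_j$ and $\eps\in\{0,1\}$. This makes sense in every
degree. Write $T_d^\eps=T_d(\psi\sgn^\eps)$, taken to be $0$ unless all $t_j$ divide $d$. Put
\[
Z_\eps(q)=\sum_Y\frac{\eta(z)}{|\Aut_\Delta Y|}\,q^{|Y|},
\]
where $Y$ runs over the finite $\Delta$-sets on which all cycles of $w_j$ have length $t_j$.

The transitive $Y$ sum to $\log Z_\eps$. For a pair of type (II) with $j$ orbits of size $d$,
we have $\eta(g)=(-1)^{\eps d(j-1)}\eta(y)$, where $y$ is $g^j$ on one orbit, and
$|\Aut(Y,g)|=j|C_{\Aut M}(y)|$, where $M$ is that orbit. So Lemma \ref{mass} gives
$\log Z_\eps=\sum_{d,j}(-1)^{\eps d(j-1)}T_d^\eps q^{dj}/j$, that is,
\begin{equation}\label{product}
Z_\eps(q)=\prod_{\eps d\text{ even}}(1-q^d)^{-T_d^\eps}
\prod_{\eps d\text{ odd}}(1+q^d)^{T_d^\eps}.
\end{equation}

Suppose first that $\eps=0$ or $e$ is odd, so that $\eta$ has order prime to $e$. By Lemma
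\ref{average}, $Z_\eps$ counts the isomorphism classes of extendable $K$-sets, with the
prescribed cycle lengths, for which $\tilde\eta=1$. An extendable $K$-set is uniquely a sum of
minimal ones. A minimal one $X$ is the sum of the distinct $\theta$-conjugates of a transitive
$K$-set, and the number of these divides $e$.

The automorphism group of a sum of minimal sets is generated by those of the summands and by
transpositions of isomorphic $K$-orbits. On a transposition between two copies of $X$, the
character $\tilde\eta$ has value $(-1)^{\eps|X|}$. So a minimal $X$ with $\tilde\eta=1$ may
occur any number of times if $\eps|X|$ is even, and at most once otherwise. No other $X$ may
occur. By (\ref{product}), $T_d^\eps$ is the number of minimal $X$ of size $d$ with
$\tilde\eta=1$.

If $e$ is even, a relation $\sigma_i^{m_i}=z^{\eps_i}$ with $m_i$ even shows that $z$ always
acts as an even permutation. Hence $Z_1=Z_0$. By (\ref{product}), $T_d^1=T_d^0+T^0_{d/2}$ if
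$d\equiv2\pmod4$, and $T_d^1=T_d^0$ otherwise.
\end{proof}

\section{Character values of symmetric groups}\label{s5}

\begin{lemma}\label{ratio}
Let $\chi=\chi^\la$ be a nonlinear irreducible character of $S_f$. Suppose that the prime $p$
divides every cycle length of $y\in S_f$. Then $|\chi(y)|\le|\chi(p^{f/p})|$. Moreover
$|\chi(p^{f/p})|\le\chi(1)/(f-1)$, unless $\la$ or its conjugate is in the following list:
\begin{align*}
p=2:&\quad (f-2,2),\ (3,3),\ (4,4),\ (5,5),\ (6,6),\ (7,7);\\
p=3:&\quad (3,3),\ (3,3,3).
\end{align*}
\end{lemma}

\begin{proof}
Put $h=f/p$. By the theory of $p$-quotients \cite[Section 2.7]{JK}, the function
$\mu\mapsto\chi(p\mu)$ on the cycle types of $S_h$ is zero or, up to sign, a character. This
gives the first inequality.

For $f\le14$ the second is a finite check in the character tables, and we may assume that
$f\ge15$. Replace $\la$ by its conjugate if necessary, so that $\la_1\ge\la_1'$.

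For $\la=(f-1,1)$ the value is $-1$. For $(f-2,2)$ it is $0$ if $p$ is odd. For $(f-2,1,1)$ it
has modulus at most $f/2-1=\chi(1)/(f-1)$. For the three partitions with $\la_1=f-3$ it has
modulus at most $f/2$, while $\chi(1)\ge f(f-1)(f-5)/6$.

Every other $\la$ has $\chi(1)\ge f(f-1)(f-2)(f-7)/24$. This follows from Rasala's list of the
smallest degrees \cite{R} for $f\ge22$, and from the tables of degrees for $15\le f\le21$. The
theorem of Fomin and Lulov \cite{FL} states that
\[
|\chi(p^h)|^p\le\beta\chi(1),\qquad \beta=(h!\,p^h)^p/f!.
\]
Comparing $p^f$ with its largest multinomial term gives $\beta\le(f+1)^{p-1}$. An exception
would satisfy $\chi(1)^{p-1}<(f-1)^p\beta$. Hence it would have
$\chi(1)<(f-1)^22^f/\binom f{f/2}$ if $p=2$, and $\chi(1)<(f-1)^{3/2}(f+1)$ if $p$ is odd. For
$f\geq 15$ both contradict the lower bound.
\end{proof}

We will need the following values on permutations all of whose cycles have length $r>1$.
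\begin{equation}\label{table}
\begin{array}{c|c|l}
\la&\chi(1)&\text{nonzero values}\\ \hline
(f-2,2)&f(f-3)/2&f/2\ \ (r=2)\\
(4,4)&14&6\ \ (r=2),\quad 2\ \ (r=4)\\
(6,6)&132&20\ \ (r=2),\quad 6\ \ (r=3),\quad 2\ \ (r=6)\\
(3,3,3)&42&6\ \ (r=3)
\end{array}
\end{equation}
Also $\chi^{(3,3)}$ takes the value $2$ for $r=3$.

\section{Nonlinear characters}\label{s6}

By Lemma \ref{linear} we may assume that $\chi_1=\chi^\la$ is nonlinear. Write $f=f_1$ and
$\cF=\cF_1$. Then $|\eta(y)|/\eta(1)\le|\chi_1(y)|/\chi_1(1)$. A bad subgroup acts freely on
the faces. So if $p$ is bad for $y$, then $p$ divides every cycle length of $y$ on $\cF$.

\subsection*{Some exceptional characters}
We begin with the partitions in Lemma \ref{ratio} for which $f\equiv2\pmod4$.

\begin{lemma}\label{special}
Suppose that $f\equiv2\pmod4$, and that $\la$ or its conjugate is $(f-2,2)$, $(3,3)$, $(5,5)$
or $(7,7)$. Then $T_d(\eta)\ge0$.
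\end{lemma}

\begin{proof}
Let $\pi$ consist of the divisors of $e$ in $\{2\}$ in the first case, and in $\{2,f/2\}$ in
the others. If $\eta(y)\ne0$, then $y$ has at most one bad prime, and it lies in $\pi$. Indeed,
$\chi^{(f-2,2)}$ vanishes on permutations with no cycle of length $1$ or $2$, and the other
three characters vanish on $f$-cycles.

Each $p\in\pi$ divides $d$ exactly once. So if $B$ is a covering of degree $d/p$, then
$|\Aut B|$ is prime to $p$. If $p\mid e(B)$, then by (\ref{transfer}) and Maschke's theorem we
may fix an $\Aut B$-invariant linear form $\xi_B$ on $E_p(B)$ which is nonzero on the invariant
vectors.

Let $M\in\cC_d$ and $A=\Aut M$. Suppose that $A$ has a bad subgroup $P$ of order $p$, and that
$M\to B=M/P$ is defined by a class $x$ with $\xi_B(x)\ne0$. Then the stabilizer of the line
$\FF_px$ fixes $x$, so $N_A(P)$ centralizes the Sylow subgroup $P$. By Burnside's transfer
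theorem, $A$ has a normal $p$-complement. Let $\varphi'_p$ be the average of the $p-1$
nontrivial characters of the quotient. In all other cases let $\varphi_p'=1$.

The function $\varphi'=\prod_{p\in\pi}\varphi'_p$ is a non-negative combination of characters
of $A$. It therefore suffices to show that replacing $\varphi$ by $\varphi'$ does not change
$T_d(\eta)$. If $y$ has no bad prime, both functions equal $1$.

Suppose that $p\in\pi$ is the only bad prime for $y$, so that $\varphi'(y)=\varphi'_p(y)$. The
pair $(M,y)$ is given by $B$, the automorphism $\bar y$ of $B$ induced by $y$, and a nonzero
vector $x$ of $E=E_p(B)^{\bar y}$. For fixed $B$ and $\bar y$, all these $x$ are counted with
the same weight. They give the same value $\eta(y)$, because they vanish on the faces of
$B/\langle\bar y\rangle$. Finally
\[
\sum_{x\ne0}\varphi'(y)=\Bigl(\frac{|E|}p-1\Bigr)-\frac1{p-1}\Bigl(|E|-\frac{|E|}p\Bigr)
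=-1=\sum_{x\ne0}\varphi(y).\qedhere
\]
\end{proof}

From now on we exclude these characters. Put
\[
\kappa=\frac{\eta(1)}{f-1},\qquad c_2=3,\qquad c_p=\frac87\quad(p\text{ odd}).
\]
By Lemma \ref{ratio} and (\ref{table}),
\begin{equation}\label{badbound}
|\eta(y)|\le c_p\kappa\quad\text{whenever $p$ is bad for $y$.}
\end{equation}
Call $M\in\cC_d$ \emph{free} if $A=\Aut M$ acts freely on $\cF$. For a bad subgroup $P\le A$ we
write $p=|P|$ and $\delta=\delta_p(M/P)$. We will show that the free coverings make up for any
negative contribution from the others.

\subsection*{Lower bounds for a single covering}

\begin{lemma}\label{free}
If $M$ is free, then
\[
S(M)\ge\kappa\sum_P(p-1)\Bigl(1-\frac{c_p}{p^\delta-1}\Bigr),
\]
where $P$ runs over the bad subgroups with $p^\delta\ne2$.
\end{lemma}

\begin{proof}
The order of $A$ divides $f$, and
\[
S(M)=(f-|A|)\kappa+\sum_{y\ne1}\bigl(\kappa+\varphi(y)\operatorname{Re}\eta(y)\bigr).
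\]
By Lemma \ref{ratio} and (\ref{table}), an element $y\ne1$ has $|\eta(y)|\le\kappa$ unless
$o(y)=3$, or $o(y)=2$ and $4\mid f$.

In these two cases we still have $\eta(y)\ge-\kappa$. For $\psi_j(y)=1$, and $y$ acts on each
$\cF_j$ as an even permutation without fixed points. The exceptional values in Section \ref{s5}
are positive on such elements. So a negative ratio $\chi_j(y)/\chi_j(1)$ has modulus at most
$1/(f_j-1)$. If $\chi_1(y)<0$, this is enough. If $\chi_1(y)>0$ and $\eta(y)<0$, another ratio
is negative. Its modulus is at most $1/3$ for $o(y)=2$ and at most $1/2$ for $o(y)=3$, which
cancels the factor $c_{o(y)}$.

Thus every term of the sum is non-negative, except possibly when $y$ generates a bad subgroup
$P$. In that case (\ref{badbound}) shows that the term is at least
$\kappa(1-c_p/(p^\delta-1))$. It remains to discard the terms with $p^\delta=2$. They are
non-negative if $4\nmid f$, so assume that $4\mid f$ and that there is such a $P$.

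Now $B=M/P$ is a sphere with exactly two vertices of even order, and $M\to B$ is branched at
both. An automorphism of $B$ interchanging them would be a half-turn about two other vertices,
since faces have stabilizers of odd order. The quotient would have exactly three vertices of
even order, at least two of them with $2$-part $2$. This contradicts Lemma \ref{balance}.

So a Sylow $2$-subgroup $Q$ of $N_A(P)$ fixes a vertex and is cyclic. As $N_A(Q)\le N_A(P)$, it
is a Sylow subgroup of $A$. Hence $A$ has at most $|A:Q|\le f/4$ involutions, and their terms
total at least $-f\kappa/2$. If $|A|<f$, this is made up by $(f-|A|)\kappa$. If $|A|=f$, then
half the elements of $A$ have order divisible by $|Q|\geq 4$. They have $\varphi(y)=0$, so
their terms total $f\kappa/2$.
\end{proof}

For any $M$ we have $\sum_{y\in A}\eta(y)\ge0$, and so
$S(M)\ge-\sum_y(1-\varphi(y))|\eta(y)|$. If $\varphi(y)\ne1$, then $\langle y\rangle$ contains
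a bad subgroup $P$, and $y\in N_A(P)$. So (\ref{badbound}) gives
\begin{equation}\label{nonfree}
S(M)\ge-\kappa\sum_{P\text{ bad}}c_p\Bigl[(p-1)\Bigl(1+\frac1{p^\delta-1}\Bigr)
+2p\bigl(|N_A(P):P|-1\bigr)\Bigr].
\end{equation}

\subsection*{Coverings which are not free}
Fix a quotient $B=M/P$ by a bad subgroup, and put $E=E_p(B)$ and $G=\Aut B$. Each line
$\ell\subseteq E$ defines a covering $M_\ell\in\cC_d$ and a bad subgroup $P_\ell$ with
$M_\ell/P_\ell=B$. The normalizer of $P_\ell$, modulo $P_\ell$, is the stabilizer $G_\ell$.
Call $\ell$ \emph{special} if $M_\ell$ is not free.

\begin{lemma}\label{rare}
Suppose that there is a special line. If $p^\delta=2$, then $\Aut M_\ell$ is dihedral of twice
odd order, $\varphi$ is its sign character, and all its bad subgroups are conjugate to
$P_\ell$. If $p^\delta\ne2$, then
\begin{equation}\label{star}
c_p+\sum_{\ell\text{ special}}\bigl[(c_p+1)(p-1)+2pc_p(|G_\ell|-1)\bigr]\le p^\delta-1.
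\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. An orbifold under all the $M_\ell$.}
Let $V$ be the set of vertices of $B$ of order divisible by $p$. Make $B$ an orbifold by giving
each $v\in V$ the $p$-part of $m_v$ as its cone order. By Lemma \ref{balance}, $B$ is neither a
teardrop nor a spindle with unequal orders. So $B=U/H$, where $U$ is a simply connected surface
and $H$ is the orbifold fundamental group.

Let $\cN$ be the group of deck transformations of the branched covering $U\to\Sigma$. It
contains $H$ with finite index $D$. We have $M_\ell=U/H_\ell$, with $H_\ell$ normal of index
$p$ in $H$. The cone orders of $U/H_\ell$ are again the $p$-parts of its vertex orders. So
every automorphism of $M_\ell$ lifts to $\cN$.

The quotient $O=U/\cN$ is both a covering and an orbifold. At a vertex, its cone order has the
same $p$-part as the order of the vertex. At a face, its cone order is prime to $6$. Let $J$ be
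the number of faces of $O$ which are cone points. Since there is a special line, $J\ge1$.

Write $a(O)$ for minus the orbifold Euler characteristic of $O$, and put $a=a(B)=Da(O)$. By
(\ref{delta}), $a<\delta-1$. By Lemma \ref{balance}, $O$ has two vertices whose cone orders
$k_1\ge k_2$ both have the largest $p$-part. Then
\[
a(O)\ge\tfrac45J-1/k_1-1/k_2.
\]

Suppose that $O$ is a sphere with exactly three cone points, of orders $2,2,t$. Then $p=2$, and
$\cN$ is dihedral of order $2t$ with $t$ odd. As $H$ acts freely on faces, it has order $2$. So
$\delta=1$, $M_\ell=U$ and $\Aut M_\ell=\cN$. The elements of odd order have no bad prime,
since $t$ is prime to $e$. The involutions are conjugate and have $\varphi=-1$. This is the
first conclusion of the lemma.

In every other case $a(O)\ge\frac2{15}J$. Indeed, this is clear unless $k_1=k_2=2$. In that
case $J\ge2$, or there is a further cone point or a handle, and $a(O)\geq\frac3{10}J$. Also
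$a(O)\ge\frac3{10}J$ if $k_2\ge4$. Put $R=DJ$. We obtain
\begin{equation}\label{area}
R\le\tfrac{15}2a,\qquad\text{and}\qquad R\le\tfrac{10}3a\ \text{ if $p=2$ and $4\mid e(B)$}.
\end{equation}
In particular $a>0$, so $\delta\ge2$. If $p=2$ and $4\nmid e(B)$, then $|V|$ is even, and
\begin{equation}\label{depth}
a=2\,\mathrm{genus}(B)-2+|V|/2,\qquad\delta=a+1+|V|/2.
\end{equation}

Put $\mu=\sum_{\ell\text{ special}}|G_\ell|$. The left side of (\ref{star}) is at most
$12\mu-5$ for $p=2$, and at most $\frac87(1+2p\mu)$ for odd $p$. So it suffices to prove
\begin{equation}\label{goal}
12\mu-5\le2^\delta-1\ \ (p=2),\qquad\tfrac87(1+2p\mu)\le p^\delta-1\ \ (p\text{ odd}).
\end{equation}

\emph{Step 2. Special lines for which $G_\ell$ acts freely on the faces of $B$.}
We claim that these lines contribute at most $R/5$ to $\mu$. A \emph{site} is a pair $(F,q)$,
where $F$ is a face of $B$ and the prime $q$ divides the cone order of the image of $F$ in $O$.
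A face of $O$ with cone order $k>1$ has $D/k$ preimages in $B$, and $k$ has at most $k/5$ prime
divisors. So there are at most $R/5$ sites.

Attach $(F,q)$ to $\ell$ if an automorphism of $M_\ell$ of order $q$ fixes a face over $F$. The
sites attached to one of our lines form a nonempty $G_\ell$-stable set, so there are at least
$|G_\ell|$ of them.

Let $(F,q)$ be attached to such a line $\ell$, and let $r\in\cN$ be a rotation of order $q$
about a point over $F$. Then $r$ normalizes $H_\ell$. It does not normalize $H$, since
otherwise it would give a nontrivial element of $G_\ell$ fixing $F$. As $|H:H_\ell|$ is prime,
it follows that $H_\ell=H\cap rHr^{-1}$. So the site determines the line, and the claim
follows.

\emph{Step 3. The case where $G$ acts freely on the faces of $B$.}
Here $\mu\le R/5\le\frac32a<\frac32(\delta-1)$. For odd $p$ this gives (\ref{goal}) if
$\delta\ge3$. If $\delta=2$, then $\mu=1$, and (\ref{goal}) holds again.

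Let $p=2$ and $4\mid e(B)$. Then $\mu<\frac23(\delta-1)$. So $\delta\ge3$, and $\mu=1$ if
$\delta\le4$. This gives (\ref{goal}) for all $\delta$.

Let $p=2$ and $4\nmid e(B)$, and use (\ref{depth}). For $a\ge5$ we have
$18a-5\le2^{a+2}-1$, which suffices. For smaller $a$ we have the following bounds.
\[
\begin{array}{c|cccc}
a&1&2&3&4\\ \hline
\delta\ge&3&5&5&7\\
\mu\le&1&3&3&6
\end{array}
\]
Only the bound on $\mu$ for $a=3$ needs comment. If $\mu\ge4$, then $R\ge20$ and
$a(O)\le\frac3{20}J$. By Step 1 this forces $O$ to be a sphere with cone orders $2,6,5$. But
then $D=45/2$, which is absurd. Each column satisfies (\ref{goal}).

\emph{Step 4. The remaining case.}
Let $y\in G$ have prime order $q$ and fix a face. Then $q\ge5$, and $y$ acts freely on $V$.
Lemma \ref{balance} for $B/\langle y\rangle$ gives $|V|\ge10$.

A cyclic covering of closed oriented surfaces cannot have exactly one branch point, so $y$ has
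$k\ge2$ fixed points on $B$. Consider the exact sequence
\[
0\to H^1(B;\FF_p)\to E\to\FF_p^V\to\FF_p\to0.
\]
By the Lefschetz formula, the Brauer character of $E$ takes the value $1-k$ on each generator
of $\langle y\rangle$. So the nontrivial eigenvalues of $y$ have a common multiplicity $d_1$,
and the eigenvalue $1$ has multiplicity $d_0=d_1+1-k<d_1$. Also $d_0\ge1$ by (\ref{transfer}).
Hence
\[
\delta\ge9,\qquad d_0\le(\delta-4)/5,\qquad d_1\le(\delta-1)/4.
\]
So a nontrivial element of $G$ which fixes a face stabilizes at most $\Lambda$ lines, where
$\Lambda=2^{\lfloor(\delta-4)/5\rfloor}-1$ for $p=2$, and $\Lambda=p^{(\delta-1)/4}$ for odd
$p$.

If $G_\ell$ does not act freely on faces, then one non-regular orbit already gives
$\sum_F(|G_{\ell}\cap G_F|-1)\ge\frac45|G_\ell|$. On the other hand $\sum_F(|G_F|-1)\le R$,
because $|G_F|$ divides the cone order of the image of $F$ in $O$. So these lines contribute at
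most $\frac54R\Lambda$ to $\mu$. With Step 2 we get $\mu\le\frac32R\Lambda$.

For odd $p$ this gives $\mu\le\frac{45}4(\delta-1)p^{(\delta-1)/4}$, which implies (\ref{goal})
for $\delta\ge9$. Let $p=2$. By (\ref{area}), (\ref{depth}) and $|V|\ge10$, either
$R\le\frac{15}2(\delta-6)$ or $R<\frac{10}3(\delta-1)$. If $\delta=9$, then $R\le26$ and
$12\mu\le468$. If $\delta\ge10$, then $12\mu\le135(\delta-6)\Lambda<2^\delta$. So (\ref{goal})
holds.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
For $M\in\cC_d$ and a bad subgroup $P$, define a number $v(M,P)$ as follows. It is $0$ if
$p^\delta=2$. Otherwise it is the term belonging to $P$ in the lower bound of Lemma \ref{free}
if $M$ is free, and in the lower bound (\ref{nonfree}) if $M$ is not free.

We always have $S(M)\ge\sum_Pv(M,P)$. The only case not covered by those two bounds is that $M$
is not free and some $P$ has $p^\delta=2$. There Lemma \ref{rare} shows that $S(M)\ge0$ and
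that all $v(M,P)$ vanish.

Counting the pairs $(M,P)$ by their quotients, we get
\[
T_d(\eta)\ge\sum_{p,B}\frac1{p|\Aut B|}\sum_{\ell\subseteq E_p(B)}v(M_\ell,P_\ell).
\]
There are $(p^\delta-1)/(p-1)$ lines. So for $p^\delta\ne2$ the inner sum is $\kappa$ times the
right side of (\ref{star}) minus its left side. This is non-negative by Lemma \ref{rare} if
there is a special line, and because $c_p\le p^\delta-1$ if there is none.
\end{proof}

This completes the proof of Theorems \ref{main} and \ref{general}.

\section{Reduction to cycles of equal length}\label{s7}

\begin{proof}[Proof of Theorem \ref{reduction}]
We use induction on $N$, for all $\Delta$ with $e(\Delta)\mid n$ at once. Suppose that $u$ has
cycles of different lengths. Colour each element of $X=\{1,\dots,N\}$ by the length of its
cycle.

For an action of $\Delta$ with $w\mapsto u$, form $O=X/{\sim}$ as in the proof of Theorem
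\ref{general}. Since $z$ is central and preserves colours, it acts trivially on $O$. Call the
partition of $X$, together with the action of $\oD$ on its classes, the \emph{base} of the
action. Another action with $w\mapsto u$ has the same base exactly when $X\to O$ is equivariant
for it.

The group $C(u)$ permutes the bases. So $\zeta_u^\Delta$ is a sum of functions induced from
their stabilizers, each counting the actions with one base. A stabilizer preserves every class,
since $O$ has no nontrivial colour-preserving automorphism. Both the stabilizer and the
function factor over the orbits of $O$. It suffices to show that the factor $\zeta_B$ belonging
to an orbit $B$ is a character. The classes in $B$ have a common size $d<N$.

Let $w_1,\dots,w_s$ be the face generators of $\Delta_B$. Choose a class $Y_j$ on the $j^{th}$
face, and let $u_j$ be the first return map of $u$ on $Y_j$. Then $\zeta_B$ is a function on
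$\prod C(u_j)$. The actions that it counts correspond to the isomorphism classes of
$\Delta_B$-sets $Y$ of size $d$, equipped with bijections $Y\to Y_j$ carrying $w_j$ to $u_j$.

Let $\Phi$ be the free group on the generators $w_j,\alpha_l,\beta_l$ of $\Delta_B$, and put
$w'=\prod w_j\prod[\alpha_l,\beta_l]$. Let $\Delta'$ be the Seifert group of genus $0$ with the
same vertex relations as $\Delta_B$ and the single boundary element $w'$. An action of
$\Delta_B$ on $Y$ consists of an action of $\Phi$ and an action of $\Delta'$ which agree on
$w'$, such that $z$ acts in $\Aut_\Phi Y$. Hence
\[
\zeta_B=\sum_Y\Ind_{\Aut_\Phi Y}^{\prod C(u_j)}\bigl(\zeta^{\Delta'}_{w'}|_{\Aut_\Phi Y}\bigr),
\]
where $Y$ runs over the isomorphism classes of $\Phi$-sets on which each $w_j$ has the cycle
type of $u_j$. As $e(\Delta')\mid n$ and $d<N$, every term is a character by induction.
\end{proof}

By Theorem \ref{general}, the hypothesis of Theorem \ref{reduction} remains to be checked only
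when $u$ has at least two cycles, all of one length $k$ with $\gcd(k,6n)>1$. Our argument does
not cover this case. If $k$ and $n$ have a common prime factor, a bad subgroup may fix faces,
and (\ref{badbound}) can fail. If $k$ is divisible by $2$ or $3$, the area estimate
(\ref{area}) can fail.

\end{document}
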